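\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Met}{\mathcal M}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{On negatively curved bundles and hemispheres at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Farrell and Gogolev: if a bundle
with closed negatively curved fibers has simply connected base, or is fiber
homotopically trivial, then its associated sphere bundle is topologically
trivial. A tangent direction determines a hemisphere at infinity, and the
trivialization circumscribes about it a hemisphere of one fixed metric. The
proof needs no Morse Lemma, no averaging along geodesics and no structural
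stability, and the base need not be compact.
\end{abstract}
\maketitle

\section{Bundles with negatively curved fibers}

\subsection{The results}
Throughout, $M$ is a closed connected smooth manifold of dimension at least
two. A fiber bundle $M\to E\stackrel{p}{\to}X$ with structure group $\Diff(M)$
is \emph{negatively curved} if each fiber $M_x$ carries a metric $g_x$ of
negative sectional curvature and, in the charts of the bundle, $x\mapsto g_x$
is continuous for the $C^\infty$ topology. A bundle is \emph{topologically
trivial} if some continuous map from its total space to its abstract fiber is a
homeomorphism on every fiber.

Farrell and Ontaneda conjectured that negatively curved bundles over simply
connected compact manifolds or finite complexes are topologically trivial;
see~\cite[Section~1.1]{FG}. Farrell and Gogolev proved the analogous statement
for tangent directions. Write $SM=(TM\setminus M)/\R_{>0}$ for the manifold of
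tangent directions of $M$. A diffeomorphism $f$ acts on $SM$ through its
differential $Df$. Replacing each $M_x$ by $SM_x$ therefore gives a bundle
$SM\to SE\to X$, the \emph{associated sphere bundle}.

\begin{theorem}[Farrell--Gogolev]\label{thm_sc}
If $X$ is simply connected and locally path connected, then every negatively
curved bundle over $X$ has topologically trivial associated sphere bundle.
\end{theorem}

The bundle $E\to X$ is \emph{fiber homotopically trivial} if some continuous map
$q\colon E\to M$ is a homotopy equivalence on every fiber.

\begin{theorem}[Farrell--Gogolev]\label{thm_fht}
If $X$ is locally path connected, then every fiber homotopically trivial
negatively curved bundle over $X$ has topologically trivial associated sphere
bundle.
\end{theorem}

In~\cite{FG} the base is a closed manifold or a finite simplicial complex, and
both are covered by the statements above. We deduce the two theorems from one
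proposition about a single manifold. Let $\Met$ be the space of negatively
curved metrics on $M$ with the $C^\infty$ topology, and assume that it is not
empty.

\begin{prop}\label{prop_main}
There are homeomorphisms $H_g\colon SM\to SM$, $g\in\Met$, such that
\begin{enumerate}
\item the map $(g,v)\mapsto H_g(v)$ is continuous;
\item $H_{f^*g}=H_g\circ Df$ for every $f\in\Diff(M)$ homotopic to the identity.
\end{enumerate}
\end{prop}

\subsection{Comments and scheme of the proof}
Two proofs of the theorems appear in~\cite{FG}. The dynamical one rests on
structural stability and the Livshitz Theorem. The shorter, geometric one
follows Gromov~\cite{Gr}. It uses the Morse Lemma to match the geodesics of two
metrics by their ends, and projects each geodesic onto its partner. Since the
projection may fold, it is averaged over a long time interval. One must then
show that a long enough interval gives a homeomorphism, for which~\cite{FG}
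refers to~\cite{Kn}, and that one length serves for all fibers. More recent
constructions of orbit equivalences~\cite{Bu,BP} also follow Gromov.

We keep the matching of geodesics by their ends and replace the rest. A
direction $v$ in the universal cover has in front of it a closed
$g$-hemisphere of the sphere at infinity. Fix a metric $g_0$, and slide a
direction forward along the $g_0$-geodesic that has the same ends as $v$. Its
$g_0$-hemisphere shrinks. We stop at the last moment at which it still contains
the hemisphere of $v$, and call the resulting direction $H_g(v)$. Hemispheres
along a geodesic are strictly nested, so this map cannot fold. There is nothing
to average and no length to choose.

Moreover, $H_g$ is defined by data at infinity, which diffeomorphisms homotopic
to the identity do not move. This is property~(2), and it reduces both theorems
to a covering space argument. The obstruction theory by which~\cite{FG} treats
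simply connected bases is not needed. Section~\ref{sec_final} describes the
earlier ideas to which the construction is related.

\subsection{Proofs of the theorems}
Here we assume Proposition~\ref{prop_main}, whose proof occupies
Section~\ref{sec_prop}.

\begin{proof}[Proof of Theorems~\ref{thm_sc} and~\ref{thm_fht}]
The components of $X$ are open, so we may take $X$ connected. Let $\widehat X$
be the set of pairs $(x,[\psi])$, where $\psi\colon M\to M_x$ is a
diffeomorphism and $[\psi]$ is its homotopy class. A chart
$\{\psi_x\}_{x\in U}$ of the bundle over a path connected open set $U$ gives a
section $x\mapsto(x,[\psi_x])$. Two such sections over $U$ are equal or
disjoint, and together they fill the preimage of $U$. They are thus the sheets
of a covering $\widehat X\to X$.

Each component of $\widehat X$ is one-sheeted. This is clear if $X$ is simply
connected. In the setting of Theorem~\ref{thm_fht} it holds because the class
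$[q\circ\psi]$ is locally constant on $\widehat X$ and, for given $x$,
determines $[\psi]$. Fix a component, and define $r\colon SE\to SM$ by
$$
r|_{SM_x}=H_{\psi^*g_x}\circ D\psi^{-1},
$$
where $(x,[\psi])$ lies in that component. By property~(2) the right-hand side
does not depend on the representative $\psi$, and it is a homeomorphism. In a
chart whose section lies in the chosen component, $r$ is the map
$(x,v)\mapsto H_{\psi_x^*g_x}(v)$. This is continuous by property~(1).
\end{proof}

\section{Proof of Proposition~\ref{prop_main}}\label{sec_prop}

\subsection{Background}
Let $(A,g)$ be a complete simply connected Riemannian manifold whose curvature
is bounded above by a negative constant. Geodesics have unit speed. We use the
following textbook facts; see~\cite{EO} and~\cite[Chapters~II.8, II.9]{BH} for
(B1) and (B3), and~\cite[Chapter~6]{P} for (B2).
\begin{enumerate}
\item[(B1)] Adding the sphere at infinity gives a closed ball
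$\bar A=A\cup\partial A$, to which isometries extend. The direction
$\theta_y(z)\in S_yA$ from $y\in A$ to $z\in\bar A\setminus\{y\}$ is continuous
in $(y,z)$, and $\theta_y\colon\partial A\to S_yA$ is a homeomorphism. Points
$z_k\in A$ tend to $\eta\in\partial A$ if and only if $d(y,z_k)\to\infty$ and
$\theta_y(z_k)\to\theta_y(\eta)$. Moving the $z_k$ a bounded distance does not
change such a limit.
\item[(B2)] If the curvature is at most $-1$ and $\rho=d(y,\cdot)$, then on
$A\setminus\{y\}$
$$
\|D\theta_y\|\le 1/\sinh\rho,\qquad
\operatorname{Hess}\rho\ge\coth\rho\,(g-d\rho^2).
$$
\item[(B3)] Each ordered pair of distinct points of $\partial A$ is the pair of
ends of a geodesic $c$, unique up to a shift of time. If $c(0)$ is taken nearest
to a fixed point $o$, then $\dot c(0)$ depends continuously on the
pair.\footnote{To see the continuity, note that
$d(o,c(s))\ge\max\{|s|,d(o,c(0))\}$. By (B2), the angle at $o$ between the ends
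of $c$ tends to zero as $d(o,c(0))\to\infty$. So if the ends converge to
distinct points, the vectors $\dot c(0)$ stay in a compact set, and uniqueness
identifies their limit.}
\end{enumerate}
Multiplying $g$ by a constant does not affect $\bar A$, angles, or ends of
geodesics. We may therefore rescale whenever we apply (B2).

From now on $A$ is the universal cover of $M$, and metrics in $\Met$ are lifted
to $A$. Fix $g_0\in\Met$ and $o\in A$. For $g\in\Met$ and $v\in SA$, let
$\gamma_{g,v}$ be the $g$-geodesic with initial direction $v$, and put
$v_g^\pm=\gamma_{g,v}(\pm\infty)$.

\subsection{The sphere at infinity}

\begin{lemma}\label{lemma_sphere}
For every $g\in\Met$ the identity of $A$ extends to a homeomorphism
$\bar A_g\to\bar A_{g_0}$ of the two compactifications. If all the spheres at
infinity are identified in this way with one sphere $\partial A$, then
$v_g^\pm\in\partial A$ are continuous functions of $(g,v)$.
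\end{lemma}

\begin{proof}
Rescale $g_0$ to have curvature at most $-1$, and use it to define $d$ and
$\theta_o$. Since $M$ is compact, each point of $\Met\times SA$ has a
neighborhood on which, for some constant $L$,
$$
L^{-2}g_0\le g\le L^2g_0,\qquad d(o,\gamma_{g,v}(0))\le L.
$$
The curve $\gamma_{g,v}$ minimizes $g$-length, so
$d(o,\gamma_{g,v}(t))\ge t/L-L$. Its $g_0$-speed is at most $L$. Hence, by (B2),
$$
\Big|\frac{d}{dt}\,\theta_o(\gamma_{g,v}(t))\Big|\le\frac{L}{\sinh(t/L-L)},
\qquad t>L^2.
$$
The bound is integrable at infinity. So $\gamma_{g,v}(t)$ converges in
$\bar A_{g_0}$, locally uniformly in $(g,v)$, to a point $e(g,v)$ at infinity.
In particular $e$ is continuous.

For fixed $g$ the convergence is uniform in $v\in S_oA$. By (B1) this means that
$\gamma_{g,v}(\infty)\mapsto e(g,v)$, $v\in S_oA$, extends the identity to a
continuous map $\bar A_g\to\bar A_{g_0}$. Exchanging $g$ and $g_0$ gives a
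continuous map in the other direction. The two are mutually inverse because $A$
is dense. Finally, under this identification $v_g^\pm=e(g,\pm v)$ for all
$v\in SA$.
\end{proof}

\subsection{Hemispheres}
For $v\in S_yA$ and $z\in\bar A\setminus\{y\}$, let $\angle_g(v,z)$ be the
$g$-angle between $v$ and the $g$-geodesic from $y$ to $z$. The
\emph{hemisphere} of $v$ is
$$
B_g(v)=\{\eta\in\partial A:\angle_g(v,\eta)\le\pi/2\}
=\{u_g^+: u\in S_yA,\ g(u,v)\ge0\}.
$$
By (B1) it is a closed disk that misses $v_g^-$, and its interior in
$\partial A$ is given by the strict inequality.

\begin{lemma}\label{lemma_nested}
Let $\gamma$ be a $g$-geodesic. If $\eta\in\partial A$ is not an end of
$\gamma$, then $\angle_g(\dot\gamma(t),\eta)$ increases strictly from $0$ to
$\pi$ as $t$ runs over $\R$. Consequently
$$
B_g(\dot\gamma(t))\subset\Int B_g(\dot\gamma(s))\qquad\text{for } s<t.
$$
\end{lemma}

\begin{proof}
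Rescale $g$ to have curvature at most $-1$. For $z\in A$ not on $\gamma$, put
$\alpha(t)=\angle_g(\dot\gamma(t),z)\in(0,\pi)$ and $\rho(t)=d_g(z,\gamma(t))$.
Then $\rho'=-\cos\alpha$, and (B2) gives
$\alpha'\sin\alpha=\rho''\ge\sin^2\alpha$. Thus $(\log\tan\frac\alpha2)'\ge1$,
that is,
$$
\tan\frac{\alpha(t)}2\ge e^{t-s}\tan\frac{\alpha(s)}2\qquad\text{for } s<t.
$$
As $z\to\eta$ this inequality persists, and the limiting angles still lie in
$(0,\pi)$. The first assertion follows. It implies the second, since the angles
to the two ends are constantly $0$ and $\pi$.
\end{proof}

\subsection{Construction of the homeomorphisms}
We claim that for each $(g,v)\in\Met\times SA$ exactly one $w\in SA$ satisfies
\begin{equation}\label{eq_def}
w_{g_0}^\pm=v_g^\pm,\qquad
B_g(v)\subset B_{g_0}(w),\qquad
B_g(v)\not\subset\Int B_{g_0}(w).
\end{equation}
Let $c$ be the $g_0$-geodesic from $v_g^-$ to $v_g^+$, parametrized as in (B3),
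and put
$$
\mu(s)=\max_{\eta\in B_g(v)}\angle_{g_0}(\dot c(s),\eta).
$$
Then~\eqref{eq_def} says that $w=\dot c(s)$ with $\mu(s)=\pi/2$. The disk
$B_g(v)$ misses $c(-\infty)$ and has more than one point, so the maximum is
never attained at an end of $c$. Applying Lemma~\ref{lemma_nested} to a
maximizing point, we see that $\mu$ is strictly increasing and tends to $\pi$ as
$s\to\infty$. By the same lemma and Dini's theorem, $\mu(s)\to0$ as
$s\to-\infty$. Since $\mu$ is continuous, it equals $\pi/2$ at exactly one time
$s_0$. This proves the claim, and we set $\widetilde H_g(v)=w=\dot c(s_0)$.

\medskip\noindent\emph{Continuity.}
By Lemma~\ref{lemma_sphere} and (B3), $\dot c(s)$ is continuous in $(g,v,s)$. So
is $\mu(s)$, being the maximum of the continuous function
$\angle_{g_0}(\dot c(s),u_g^+)$ over the compact set $\{u:g(u,v)\ge0\}$, which
varies continuously with $(g,v)$. For any $\varepsilon>0$ the inequalities
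$\mu(s_0-\varepsilon)<\pi/2<\mu(s_0+\varepsilon)$ therefore survive a small
change of $(g,v)$. Hence $s_0$ and $\widetilde H_g(v)$ are continuous in $(g,v)$.

\medskip\noindent\emph{Injectivity.}
Suppose that $\widetilde H_g(v)=\widetilde H_g(v')=w$ with $v\ne v'$. Then $v$
and $v'$ have the same ends, so by (B3) they lie on one oriented $g$-geodesic,
say with $v'$ ahead of $v$. Lemma~\ref{lemma_nested} gives
$$
B_g(v')\subset\Int B_g(v)\subset\Int B_{g_0}(w),
$$
which contradicts the last condition in~\eqref{eq_def} for $v'$.

\medskip\noindent\emph{Passing to $SM$.}
Deck transformations are isometries of both $g$ and $g_0$. They preserve the
conditions~\eqref{eq_def}, and so they commute with $\widetilde H_g$. An
equivariant injection induces an injection of orbit spaces, and we obtain
injective maps $H_g\colon SM\to SM$ with property~(1). As $SM$ is a closed
connected manifold, each $H_g$ is a homeomorphism by invariance of domain.

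\medskip\noindent\emph{Property~(2).}
Lift a homotopy from $id_M$ to $f$, starting at $id_A$. It ends at a lift $F$ of
$f$ that commutes with the deck transformations, and hence moves points a
bounded distance. Thus the isometry $F\colon(A,f^*g)\to(A,g)$ is the identity on
$\partial A$, and
$$
(DF\,v)_g^\pm=v_{f^*g}^\pm,\qquad B_g(DF\,v)=B_{f^*g}(v).
$$
By~\eqref{eq_def}, $\widetilde H_g(DF\,v)=\widetilde H_{f^*g}(v)$. This
completes the proof of Proposition~\ref{prop_main}.\qed

\section{Final remarks}\label{sec_final}

\subsection{Related constructions}
The closest antecedent of~\eqref{eq_def} known to us is the formula
$$
(x,t)\longmapsto\Big(\varphi(x),\ \max_{|y-x|=t}|\varphi(y)-\varphi(x)|\Big),
$$
by which Tukia and V\"ais\"al\"a~\cite{TV} extend a homeomorphism $\varphi$ of
$\R^n$ to the upper half-space. In that model of hyperbolic space the hemisphere
of the downward direction at $(x,t)$ is the ball of radius $t$ about $x$. So
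their formula circumscribes hemispheres along the geodesics that issue from one
point at infinity. We do the same along all geodesics at once, which makes the
map equivariant.

There is also a connection with Cheeger's coding of orthonormal $2$-frames by
triples of points at infinity, reported in~\cite{Gr} and used
in~\cite[Section~1.3]{FG}. Each $u$ that is $g$-perpendicular to $v$ marks a
point of $c$, namely the foot of the $g_0$-perpendicular from $u_g^+$. The
direction $\widetilde H_g(v)$ is based at the rearmost of these points.

\subsection{The two lemmas}
Lemma~\ref{lemma_nested} is standard comparison geometry. The identification of
boundaries in Lemma~\ref{lemma_sphere} is also classical, and is usually derived
from the Morse Lemma. The proof given here is a Riemannian form of the summation
argument of Floyd~\cite{Fl}. We use it because the same estimate gives the
continuity in the metric.

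\begin{thebibliography}{99}

\bibitem{BP} B. Bramham and J. S. de Pooter, \emph{Rigidity of coarsely minimal
Reeb flows}, arXiv:2606.20468.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Bu} K. Butt, \emph{Approximate control of the marked length spectrum by
short geodesics}, arXiv:2210.15101.

\bibitem{EO} P. Eberlein and B. O'Neill, \emph{Visibility manifolds}, Pacific J.
Math. 46 (1973), 45--109.

\bibitem{FG} F. T. Farrell and A. Gogolev, \emph{On bundles that admit fiberwise
hyperbolic dynamics}, Math. Ann. 364 (2016), 401--438; arXiv:1403.4221.

\bibitem{Fl} W. J. Floyd, \emph{Group completions and limit sets of Kleinian
groups}, Invent. Math. 57 (1980), 205--218.

\bibitem{Gr} M. Gromov, \emph{Three remarks on geodesic dynamics and fundamental
group}, Enseign. Math. (2) 46 (2000), 391--402.

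\bibitem{Kn} G. Knieper, \emph{Hyperbolic dynamics and Riemannian geometry},
Handbook of dynamical systems, Vol.~1A, North-Holland, 2002, 453--545.

\bibitem{P} P. Petersen, \emph{Riemannian geometry}, third edition, Grad. Texts
in Math. 171, Springer, 2016.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Quasiconformal extension from
dimension $n$ to $n+1$}, Ann. of Math. (2) 115 (1982), 331--348.

\end{thebibliography}
\end{document}
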